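\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
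\newcommand{\sT}{\mathsf{T}}

\title{An Edge Law at the Alon--Boppana Bound\\ for the Non-Backtracking Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many eigenvalues of the non-backtracking matrix $B$ lie near the Alon--Boppana value. Take any sequence of sparse $N$-vertex graphs, deterministic or random, whose local limit is the unimodular Galton--Watson tree with degree law $D$. Let $m_j$ be the $j$th factorial moment of $D$, and suppose that $\kappa=m_2/m_1>1$. If $m_3<\infty$, then the number of eigenvalues within distance $\eps\sqrt\kappa$ of $\sqrt\kappa$ is asymptotic to $\frac{4}{3\pi}m_2^3m_3^{-2}\eps^3N$, as $N\to\infty$ and then $\eps\to0$. If $m_4<\infty$, we also find their mean distance from the circle of radius $\sqrt\kappa$, and deduce that
$|\lambda_k(B)|\ge\sqrt\kappa-C(k/N)^{2/3}-o_N(1)$
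for all $k$ simultaneously. The same bound holds for eigenvalues ordered by real part, and there the exponent $2/3$ is optimal. This strengthens a theorem of McKenzie, which treats fixed $k$ under an exponential moment condition.

The proof bounds the log-determinant of the Bethe-Hessian from above at complex parameters, using an approximate solution of the cavity recursion. A boundary rigidity principle for subharmonic functions then shows that this bound is attained. No estimate on small singular values is needed.
\end{abstract}

\section{Introduction}

The non-backtracking matrix arises in the theory of graph zeta functions \cite{Hashimoto,Bass}, in proofs of spectral gaps for random graphs \cite{Bordenave}, and in spectral algorithms for sparse networks \cite{KMM,BLM}. For a simple graph $G$ with $N$ vertices and edge set $E$, its rows and columns are the ordered pairs of adjacent vertices, and
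\[
 (B_G)_{(u,v),(x,y)}=\mathbf 1\{v=x,\ y\ne u\}.
\]
Let $A_G$ and $D_G$ be the adjacency and degree matrices. We use the Bethe-Hessian in the normalization $H(z,G)=I-zA_G+z^2(D_G-I)$, so that the Ihara--Bass identity \cite{Hashimoto,Bass} reads
\begin{equation}\label{eq:ihara}
 \det(I-zB_G)=(1-z^2)^{|E|-N}\det H(z,G).
\end{equation}

When $G$ is $d$-regular, \eqref{eq:ihara} turns each adjacency eigenvalue $2\sqrt{d-1}\cos\theta$ into the pair $\sqrt{d-1}\,e^{\pm i\theta}$ of eigenvalues of $B_G$. The Alon--Boppana bound \cite{Alon,Nilli} then concerns the spectrum of $B_G$ near the point $\sqrt{d-1}$. So does Serre's theorem that a positive proportion of the adjacency eigenvalues exceed $2\sqrt{d-1}-\eps$ \cite{Serre,Cioaba,Mohar}. For locally tree-like regular graphs, the Kesten--McKay law \cite{Kesten,McKay} gives this proportion exactly. Its density vanishes like $\theta^2$, so the number of eigenvalues of $B_G$ within $\eps$ of $\sqrt{d-1}$ has order $\eps^3N$.

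There is no such correspondence for irregular graphs. Saade, Krzakala and Zdeborov\'a \cite{SKZ} studied the spectral density of $B_G$ for sparse random graphs by the non-rigorous cavity method. They found it to be supported in the disc of radius $\sqrt\kappa$, where $\kappa$ is the branching rate of the local limit. For Erd\H{o}s--R\'enyi graphs, Bordenave, Lelarge and Massouli\'e \cite{BLM} proved that $|\lambda_2|\le\sqrt\kappa+o_N(1)$ and conjectured the reverse inequality.

McKenzie \cite[Theorem 2.2]{McKenzie} proved this conjecture in a general form: if the graphs converge locally to a unimodular Galton--Watson tree and their degrees have a bounded exponential moment, then $|\lambda_k|\ge\sqrt\kappa-o_N(1)$ for each fixed $k$. That theorem does not say where the eigenvalues are, or how the bound changes when $k$ is proportional to $N$. Abiad, Mulas and Torres \cite{AMT} have since bounded $N$ eigenvalues from below, but for the non-backtracking transition matrix and in terms of the maximum degree.

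We show that the edge of the Kesten--McKay law survives in the irregular setting (Theorem~\ref{thm:main}). For \emph{every} sparse sequence with a given Galton--Watson limit of finite third moment, the eigenvalues near $\pm\sqrt\kappa$ line up along the circle of radius $\sqrt\kappa$. Their angular density is asymptotic to $\frac{2\gamma}{\pi}\theta^2$, for an explicit constant $\gamma$. Under a fourth moment, their mean relative distance from the circle at angle $\theta$ is asymptotic to $\beta\theta^2$, for a second explicit constant $\beta$. This gives an Alon--Boppana bound for all $k$, with error of order $(k/N)^{2/3}$.

The difficulty is that $B_G$ is not normal. Local convergence bounds $N^{-1}\log|\det H(z,G)|$ from above, but not from below. In random matrix theory the lower bound comes from estimates on the least singular value, and these are not available for an arbitrary deterministic sequence. We use instead that the limit of the normalized log-determinant is subharmonic. Near $z=\kappa^{-1/2}$ it vanishes on one side of the circle $|z|=\kappa^{-1/2}$. On the other side we bound it above, up to a small error, by a harmonic function that vanishes to third order. By a form of Hopf's boundary lemma, any gap in this inequality would be visible at first order, so there is no gap.

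The use of the log-determinant of the Bethe-Hessian is due to McKenzie \cite{McKenzie}, who works with real parameters. We also take from that paper the functional \eqref{eq:Psi}, with its vertex and edge terms (compare \cite{BBGSS}), and the interpolation in Section~\ref{sec:interpolation}. Our determinant computation is a version, with an error term, of the weighted Ihara--Bass identities of Watanabe and Fukumizu \cite{WF} and Anantharaman \cite{Anantharaman}. The new steps are the upper bound at complex parameters and the rigidity argument.

\section{Statement of the result}

Let $D$ be a random nonnegative integer with factorial moments $m_j=\bE[D(D-1)\cdots(D-j+1)]$. Write $m=m_1$, and assume $0<m<\infty$. Define $K$ and $\kappa$ by
\[
 \bP(K=k)=\frac{(k+1)\bP(D=k+1)}{m},\qquad \kappa=\bE K=\frac{m_2}{m_1}.
\]
In the unimodular Galton--Watson tree $(T,o)$, the number of children has the law of $D$ at the root and the law of $K$ elsewhere, and all these numbers are independent. We call a function of a rooted graph \emph{local} if it depends only on a ball of fixed radius about the root.

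\begin{dfn}
A sequence of possibly random simple graphs $G_N$ on $N$ vertices is \emph{admissible} if
\begin{equation}\label{eq:local}
 \frac1N\sum_{v}f(G_N,v)\xrightarrow{\ \bP\ }\bE f(T,o)
\end{equation}
for every bounded local function $f$, and
\begin{equation}\label{eq:log}
 \frac1N\sum_v\log^2(1+\deg v)=O_{\bP}(1).
\end{equation}
\end{dfn}

Condition \eqref{eq:log} holds whenever $G_N$ has $O_\bP(N)$ edges. The hypotheses of \cite[Theorem 2.2]{McKenzie} imply that the sequence is admissible and that $D$ has all moments.

If $\kappa>1$ then $m_3>0$. When the moments involved are finite, we set
\begin{equation}\label{eq:constants}
 \gamma=\frac{m_2^3}{m_3^2},\qquad
 \beta=\frac{m_2m_4}{m_3^2}-\frac{\kappa-2}{\kappa-1}.
\end{equation}
We check in Appendix~\ref{sec:deferred} that $\beta\ge0$, with equality only if $K$ is constant.

Let $\lambda_1,\lambda_2,\ldots$ be the eigenvalues of $B_{G_N}$, listed with algebraic multiplicity in order of nonincreasing modulus and padded with zeros. Let $\Sigma_N^\pm(\eps)$ be the set of indices $i$ with $|\lambda_i\mp\sqrt\kappa|\le\eps\sqrt\kappa$.

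\begin{thm}\label{thm:main}
Suppose that $\kappa>1$ and $\bE D^3<\infty$. For every $\eta>0$ there is $\eps_0>0$, depending only on $\eta$ and the law of $D$, with the following property. For every admissible sequence, every fixed $\eps\in(0,\eps_0)$ and either choice of sign, with probability tending to one,
\begin{equation}\label{eq:count}
 \left|\frac{|\Sigma_N^\pm(\eps)|}{\eps^3N}-\frac{4\gamma}{3\pi}\right|\le\eta .
\end{equation}
If $\bE D^4<\infty$, then in addition, with probability tending to one,
\begin{gather}
 \left|\frac1{|\Sigma_N^\pm(\eps)|}\sum_{i\in\Sigma_N^\pm(\eps)}\left(1-\frac{|\lambda_i|}{\sqrt\kappa}\right)-\frac35\beta\eps^2\right|\le\eta\eps^2,\label{eq:mean}\\
 \frac1N\#\bigl\{i:|\lambda_i|\ge(1-\eps)\sqrt\kappa\bigr\}\ge\frac{16\gamma}{15\pi}\left(\frac{\eps}{\beta+\eta}\right)^{3/2},\label{eq:modulus}\\
 \frac{8\gamma}{15\pi}\left(\frac{\eps}{\beta+\frac12+\eta}\right)^{3/2}
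 \le\frac1N\#\bigl\{i:\pm\re\lambda_i\ge(1-\eps)\sqrt\kappa\bigr\}
 \le\left(\frac{4\gamma}{3\pi}+\eta\right)(2\eps)^{3/2}.\label{eq:real}
\end{gather}
\end{thm}

The theorem gives an Alon--Boppana bound that is uniform in the index. For fixed $k$ it reduces to the bound of \cite{McKenzie}.

\begin{cor}\label{cor:allk}
Suppose that $\kappa>1$ and $\bE D^4<\infty$. There is a constant $C$, depending only on the law of $D$, such that for every admissible sequence and every $\delta>0$,
\[
 \bP\Bigl(|\lambda_k|\ge\sqrt\kappa-C(k/N)^{2/3}-\delta\ \text{ for all }k\ge1\Bigr)\longrightarrow1 .
\]
If only $\bE D^3<\infty$, the same holds with exponent $1/3$ in place of $2/3$.
\end{cor}

\begin{proof}
Take $\eta=1$ and fix $\eps_1<\eps_0$. Put $\eps_j=2^{1-j}\eps_1$, and choose $J$ with $\eps_J\sqrt\kappa\le\delta$. By \eqref{eq:modulus} there is $c>0$ such that, with probability tending to one, $|\lambda_k|\ge(1-\eps_j)\sqrt\kappa$ whenever $j\le J$ and $k\le c\eps_j^{3/2}N$. For each $k\le c\eps_1^{3/2}N$, use the largest such $j$. For larger $k$ the claimed bound is negative once $C$ is large. The last statement follows in the same way from \eqref{eq:count}, with $\eta<4\gamma/(3\pi)$.
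\end{proof}

For Poisson degrees, the leading constant does not depend on the mean degree.

\begin{cor}\label{cor:sbm}
Let $G_N$ be the Erd\H{o}s--R\'enyi graph $G(N,\alpha/N)$ with $\alpha>1$. More generally, let it be a stochastic block model with fixed parameters in which every block has asymptotic expected degree $\alpha$. Then Theorem~\ref{thm:main} holds with $\kappa=\alpha$, $\gamma=1$ and $\beta=1/(\alpha-1)$.
\end{cor}

\begin{proof}
These graphs have $O_\bP(N)$ edges and satisfy \eqref{eq:local} with $D$ Poisson of mean $\alpha$; see \cite{BLM} and \cite[Corollary 2.3]{McKenzie}. Substitute $m_j=\alpha^j$ in \eqref{eq:constants}.
\end{proof}

\begin{rmk}
By \eqref{eq:real}, for small fixed $x>0$ the $\lceil xN\rceil$th largest real part of an eigenvalue is $\sqrt\kappa-\Theta(x^{2/3})$. For real parts, the exponent $2/3$ is therefore exact for every admissible sequence. We do not know whether it is optimal for moduli. Eigenvalues near other points of the circle could improve \eqref{eq:modulus}, and our method does not detect them. We also do not treat the case $\bE D^3=\infty$.
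\end{rmk}

\begin{rmk}
For $D=d\ge3$ we get $\gamma=d(d-1)/(d-2)^2$ and $\beta=0$, in agreement with the Kesten--McKay law. For $D=2$, where $\kappa=1$, the local limit does not determine the spectrum at all. Long cycles and long paths are both admissible, but the eigenvalues lie on the unit circle in the first case and all vanish in the second.
\end{rmk}

\section{Consequences of local convergence and subharmonicity}

From now on $\kappa>1$ and $\bE D^3<\infty$. Until the last step of the proof of Theorem~\ref{thm:main}, $G_N$ is a deterministic admissible sequence, and $N$ may run through a subsequence. By \eqref{eq:log} and truncation, \eqref{eq:local} also holds for local functions bounded by a multiple of $\log(2+\deg v)$.

\subsection{The limiting potential}

For $|z|<1$, write $H_N(z)=H(z,G_N)$ and
\[
 u_N(z)=\frac1N\log|\det H_N(z)|+\left(\frac m2-1\right)\log|1-z^2|.
\]
This function is subharmonic and $u_N(0)=0$. By \eqref{eq:ihara}, its Riesz measure on the unit disc is
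\[
 \mu_N:=\frac1{2\pi}\Delta u_N=\frac1N\sum_{|\lambda_i|>1}\delta_{1/\lambda_i}.
\]
Hadamard's inequality gives $\log|\det H_N(z)|\le\sum_v\log(2+2\deg v)$. So on each compact subset of the disc, $\limsup_N\sup u_N$ is at most a constant that depends only on the subset and the law of $D$.

We use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hormander}. It says that a sequence of subharmonic functions on a domain that is locally uniformly bounded above, and does not tend locally uniformly to $-\infty$, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$. Along this subsequence $\limsup u_N\le u$ everywhere, with equality almost everywhere.

We call any such limit $u$ of our functions $u_N$ a \emph{limiting potential}. It satisfies $u(0)\ge0$, and along the subsequence $\mu_N$ converges vaguely to $\mu=\frac1{2\pi}\Delta u$. Moreover, if $\limsup u_N\le h$ on an open set and $h$ is continuous, then $u\le h$ on that set, by the sub-mean inequality.

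\subsection{An upper bound from trial cavity variables}

Let $\cT$ be the Galton--Watson tree in which every vertex has offspring law $K$. For a function $f$ of a rooted tree, let $f_1,f_2,\ldots$ be its values on the subtrees rooted at the children of the root. Expectations and $L^p$ norms of such functions refer to $\cT$.

For an oriented edge $(u,v)$ of any graph, let $\cT_{uv}$ be the rooted tree of non-backtracking walks that begin with $(u,v)$, and write $f_{uv}=f(\cT_{uv})$. The definition of $K$ gives the size-biasing identity
\begin{equation}\label{eq:sizebias}
 \bE\sum_{u\sim o}F(\cT_{ou},\cT_{uo})=m\,\bE F(\cT,\cT')
\end{equation}
on $T$, where $\cT'$ is an independent copy of $\cT$.

Fix $z$ with $|z|<1$, and put $t=z^2$ and $a=t/(1-t)$. A \emph{trial function} is a complex local function $Y$ on rooted trees such that, on every tree,
\[
 |1-Y|\le1\qquad\text{and}\qquad \re S\ge0,\quad\text{where } S=t\sum_iY_i .
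\]
Put $Y^+=S/(1+S)$, $g=1-Y$ and $g^+=1-Y^+=1/(1+S)$. Then $|g|,|g^+|\le1$. The cavity recursion for the Bethe-Hessian is the equation $Y^+=Y$, which we do not require to hold.

We attach three numbers to $Y$. Define $f^{(0)}=1$ and $f^{(p+1)}=|t||g|^2\sum_if^{(p)}_i$, and let $q_p=\bE f^{(p)}$. Set
\[
 \delta(Y)=\bE|Y^+-Y|,\qquad \Xi(Y)=\sum_{p\ge0}\sqrt{q_p},
\]
\begin{equation}\label{eq:Psi}
 \Psi(Y)=\bE\log\Bigl|1+a\sum_{i=1}^DY_i\Bigr|-\frac m2\,\bE\log\bigl|1+a(Y+Y'-YY')\bigr| .
\end{equation}
In \eqref{eq:Psi}, $Y'$ and the $Y_i$ are independent copies of $Y$, independent of $D$.

\begin{prop}\label{prop:trial}
Let $|z|\le z_0<1$, and let $Y$ be a trial function with $\Xi(Y)<\infty$. For every $\Lambda\ge1$,
\[
 \limsup_{N\to\infty}u_N(z)\le\Psi(Y)+C\left(\Lambda^2\delta(Y)+\frac{\Xi(Y)}\Lambda\right),
\]
where $C$ depends only on $z_0$ and the law of $D$.
\end{prop}

\begin{proof}
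Fix integers $P\ge2$ and $d_*\ge1$. Call a vertex \emph{good} if its degree is at most $d_*$ and it lies on no cycle of length at most $P$. Let $\vec E_*$ be the set of oriented edges with both ends good. We write $\mathbf e_j$ for coordinate vectors.

\emph{Step 1: an approximate identity.} For a function $\psi$ on vertices, a function $f$ on $\vec E_*$, and $(u,v)\in\vec E_*$, define
\[
 (\sT\psi)(u,v)=zg_{uv}\psi(v),\qquad
 (\sS f)(v)=\sum_{y:(v,y)\in\vec E_*}f(v,y),\qquad
 (\sJ f)(u,v)=zg_{uv}f(v,u).
\]
Then $\sM=\sT\sS-\sJ$ is the non-backtracking matrix on $\vec E_*$ with row $(u,v)$ multiplied by $zg_{uv}$. The matrix $I+\sJ$ has one $2\times2$ block for each edge with good ends, of determinant $1-tg_{uv}g_{vu}\ne0$. Inverting these blocks shows that $\hat H=I-\sS(I+\sJ)^{-1}\sT$ has entries
\begin{equation}\label{eq:Hhat}
 \hat H_{uv}=-\frac{zg_{uv}}{1-tg_{uv}g_{vu}}\quad\text{for }(u,v)\in\vec E_*,\qquad
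 \hat H_{vv}=1+\sum_{u:(u,v)\in\vec E_*}\frac{tg_{uv}g_{vu}}{1-tg_{uv}g_{vu}},
\end{equation}
and that its other entries vanish.

Let $\Gamma$ be the diagonal matrix with entries $\Gamma_v=1-t+t\sum_{y\sim v}Y_{vy}$. For each neighbor $u$ of $v$,
\[
 \Gamma_v=\frac1{g^+_{uv}}-tg_{vu}=\frac{1-tg^+_{uv}g_{vu}}{g^+_{uv}}.
\]
In particular $1-|t|\le|\Gamma_v|\le2+2\deg v$. Also $H_N(z)_{vv}=\Gamma_v+t\sum_{u\sim v}g_{vu}$. Hence the entries of $H_N(z)\Gamma^{-1}$ are given by \eqref{eq:Hhat}, with $g^+_{uv}$ in place of $g_{uv}$ and with all oriented edges in place of $\vec E_*$. So column $v$ of $\sE=H_N(z)\Gamma^{-1}-\hat H$ is supported on $v$ and its neighbors, and its $\ell^1$ norm is at most
\[
 c_v:=C\sum_{u\sim v}\Bigl(|Y^+_{uv}-Y_{uv}|+\mathbf 1\{(u,v)\notin\vec E_*\}\Bigr).
\]

\emph{Step 2: Hadamard's inequality.} As in the theory of regularized determinants, let
\[
 \sF=\exp\Bigl(\sum_{1\le p<P}\frac{\sM^p}{p}\Bigr)=\sum_{p\ge0}b_p\sM^p,\qquad
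 \sQ=\sF(I-\sM)-I=\sum_{p\ge P}(b_p-b_{p-1})\sM^p .
\]
The $b_p$ are the Taylor coefficients of an entire function. Comparison with $1/(1-x)$ shows that $0\le b_p\le1$, and that $b_p=1$ for $p<P$. Good vertices lie on no short cycle, so $\Tr\sM^p=0$ for $1\le p<P$, and thus $\det\sF=1$.

The Schur complement formula gives the first equality below. For the second, add $\sT$ times the first block row to the second, multiply the second block row by $\sF$, and conjugate by $\operatorname{diag}(I,\Lambda I)$:
\begin{equation}\label{eq:block}
 \frac{\det(I+\sJ)\det H_N(z)}{\det\Gamma}
 =\det\begin{pmatrix}I+\sE&-\sS\\-\sT&I+\sJ\end{pmatrix}
 =\det\begin{pmatrix}I+\sE&-\Lambda^{-1}\sS\\ \Lambda\sF\sT\sE&I+\sQ\end{pmatrix}.
\end{equation}
Let $\xi_u=\|\sF\sT\mathbf e_u\|$, which vanishes unless $u$ is good, and let $\bar\xi_v=\xi_v+\sum_{u\sim v}\xi_u$. In the last matrix, the column of a vertex $v$ has norm at most
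\[
 1+c_v+\Lambda c_v\bar\xi_v\le(1+\Lambda^2c_v)(1+\bar\xi_v/\Lambda).
\]
The column of an oriented edge $e$ has norm at most $1+\Lambda^{-1}+\|\sQ\mathbf e_e\|$. By the inequalities of Hadamard and Cauchy--Schwarz, the logarithm of the modulus of \eqref{eq:block} is at most
\begin{equation}\label{eq:hadamard}
 \sum_v\log(1+\Lambda^2c_v)
 +\frac1\Lambda\Bigl(\sum_{u\text{ good}}(1+\deg u)^2\Bigr)^{1/2}\|\sF\sT\|_{\HS}
 +\frac{|\vec E_*|}\Lambda+|\vec E_*|^{1/2}\|\sQ\|_{\HS}.
\end{equation}

\emph{Step 3: the limit.} Let $N\to\infty$, and put $\eps_*=\bE[D\mathbf 1\{D>d_*\}]$. On $T$, the expected number of edges at the root with an end that is not good is at most $2\eps_*$. So \eqref{eq:local} and \eqref{eq:sizebias} give
\begin{align*}
 \lim\frac1N\log\left|\frac{\det\Gamma}{\det(I+\sJ)}\right|&=\Psi(Y)+\left(1-\frac m2\right)\log|1-t|+O(\eps_*),\\
 \limsup\frac1N\sum_v\log(1+\Lambda^2c_v)&\le C\Lambda^2(\delta(Y)+\eps_*).
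\end{align*}
Similarly, the limits of $N^{-1}|\vec E_*|$ and $N^{-1}\sum_{u\text{ good}}(1+\deg u)^2$ are at most $m$ and $\bE(1+D)^2$.

On a tree, distinct non-backtracking walks with the same first edge end at distinct vertices. There, row $(u,v)$ of $\sM^p$ or of $\sM^p\sT$ has squared norm at most $f^{(p)}_{uv}$. The sum of these squared norms over $v\sim u$ is a bounded local function of $u$. Therefore
\[
 \limsup\frac1N\|\sM^p\|_\HS^2\le mq_p,\qquad \limsup\frac1N\|\sM^p\sT\|_\HS^2\le mq_p .
\]
Both Hilbert--Schmidt norms are at most $d_*^{p+1}\sqrt N$, and $\sum_pb_pd_*^p<\infty$. We may thus sum these bounds over $p$, obtaining
\[
 \limsup\frac{\|\sF\sT\|_\HS}{\sqrt N}\le\sqrt m\,\Xi(Y),\qquad
 \limsup\frac{\|\sQ\|_\HS}{\sqrt N}\le\sqrt m\sum_{p\ge P}\sqrt{q_p}.
\]
Insert these estimates in \eqref{eq:block} and \eqref{eq:hadamard}, and note that $\Xi(Y)\ge1$. Letting $d_*$ and $P$ tend to infinity completes the proof.
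\end{proof}

The zero trial function already identifies the potential on a disc.

\begin{lemma}\label{lem:zero}
Every limiting potential $u$ vanishes on $\{|z|<\kappa^{-1/2}\}$. In particular, $\mu$ has no mass there.
\end{lemma}

\begin{proof}
For $Y=0$ we have $\Psi=\delta=0$ and $q_p=(\kappa|z|^2)^p$. Letting $\Lambda\to\infty$ in Proposition~\ref{prop:trial} shows that $u\le0$ on this disc. Since $u(0)\ge0$, the maximum principle gives $u=0$.
\end{proof}

\subsection{Rigidity at a boundary point}

The next lemma turns an upper bound into a two-sided estimate. It combines the Phragm\'en--Lindel\"of principle with an integrated form of Hopf's lemma. Write $\Omega_r=\{\sigma\in\bC:|\sigma|<r,\ \re\sigma>0\}$, and let $dA$ be area measure.

\begin{lemma}\label{lem:rigidity}
Let $n\in\{3,4\}$, and let $p$ be a polynomial with real coefficients that vanishes to order at least three at $0$. Let $u$ be subharmonic and bounded above on a disc centered at $0$, with $u=0$ where $\re\sigma<0$. Suppose that for every $\phi<\pi/2$,
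\begin{equation}\label{eq:sector}
 u(\sigma)\le\re p(\sigma)+o(|\sigma|^n)\qquad\text{as }\sigma\to0\text{ with }|\arg\sigma|\le\phi .
\end{equation}
Then
\[
 \int_{\Omega_r}|u-\re p|\,dA=o(r^{n+2})\qquad\text{as }r\to0 .
\]
The rate depends only on $p$, the disc, the upper bound on $u$, and the rates in \eqref{eq:sector}.
\end{lemma}

\begin{proof}
First, $u$ vanishes at each point $\sigma_0$ of the imaginary axis. Indeed, upper semicontinuity gives $u(\sigma_0)\ge0$, and then the sub-mean inequality on shrinking discs gives $u(\sigma_0)\le u(\sigma_0)/2$.

Put $v=u-\re p$. This function is subharmonic on the whole disc, and it is $O(|\sigma|^4)$ on the imaginary axis. Consider the sector $\pi/3\le\arg\sigma\le\pi/2$, cut off at a small fixed radius. On it, the harmonic function $\re\bigl((e^{-5\pi i/12}\sigma)^n\bigr)$ is at least $|\sigma|^n/2$. A multiple of this function dominates $v$ on the two sides and on the arc, and hence inside. The conjugate sector is treated in the same way. Together with \eqref{eq:sector}, this gives
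\begin{equation}\label{eq:PL}
 v(\sigma)\le C|\sigma|^n\qquad\text{for small }\sigma\text{ with }\re\sigma\ge0 .
\end{equation}
Consequently $v\le C|\sigma|^3$ on a full neighborhood of $0$. As $v(0)=0$, the sub-mean inequality yields
\begin{equation}\label{eq:tip}
 \int_{|\sigma|<\rho}|v|\,dA\le2\int_{|\sigma|<\rho}\max(v,0)\,dA=O(\rho^5).
\end{equation}

For small $R$, the function $h(\sigma)=\re(R/\sigma-\sigma/R)$ is harmonic on $\Omega_R$ and vanishes on $\partial\Omega_R\setminus\{0\}$. Let $\psi=h^2$ on $\Omega_R$ and $\psi=0$ elsewhere. Away from $0$, $\psi$ is $C^{1,1}$, and
\[
 \Delta\psi=2\left|\frac R{\sigma^2}+\frac1R\right|^2\mathbf 1_{\Omega_R}.
\]
Thus $0\le\Delta\psi\le8R^2|\sigma|^{-4}$ everywhere, and $\Delta\psi\ge18R^{-2}$ on $\Omega_{R/2}$. By \eqref{eq:tip}, $|v|\Delta\psi$ is integrable.

Let $\chi_\rho$ be a standard smooth cutoff that equals $0$ for $|\sigma|<\rho$ and $1$ for $|\sigma|>2\rho$. Subharmonicity gives $\int v\,\Delta(\chi_\rho\psi)\,dA\ge0$. On $\{|\sigma|\le2\rho\}$ we have $\Delta(\chi_\rho\psi)=O(R^2\rho^{-4})$, so by \eqref{eq:tip} this region contributes $O(R^2\rho)$. Letting $\rho\to0$, we get $\int v\,\Delta\psi\,dA\ge0$. Hence
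\[
 \frac{18}{R^2}\int_{\Omega_{R/2}}|v|\,dA\le\int|v|\,\Delta\psi\,dA
 \le16R^2\int_{\Omega_R}\frac{\max(v,0)}{|\sigma|^4}\,dA=o(R^n).
\]
The last step uses \eqref{eq:sector} for $|\arg\sigma|\le\phi$, uses \eqref{eq:PL} on the remaining angles, and then lets $\phi\to\pi/2$.
\end{proof}

It remains to supply good trial functions. Set
\[
 p_3(\sigma)=-\frac{4\gamma}3\sigma^3,\qquad p_4(\sigma)=-\frac{4\gamma}3\sigma^3-4\gamma\beta\sigma^4 .
\]

\begin{prop}\label{prop:tree}
Let $n\in\{3,4\}$, suppose that $\bE D^n<\infty$, and fix $\phi<\pi/2$. For all sufficiently small $\sigma\ne0$ with $|\arg\sigma|\le\phi$, there is a trial function $Y$ for $t=e^{2\sigma}/\kappa$ such that, as $\sigma\to0$,
\[
 \delta(Y)=O(|\sigma|^{17}),\qquad \Xi(Y)=O(|\sigma|^{-1}),\qquad \Psi(Y)=\re p_n(\sigma)+o(|\sigma|^n).
\]
\end{prop}

We prove this in Section~\ref{sec:tree}, and first deduce the main theorem from it.

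\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a limiting potential, and fix a sign. All error terms below depend only on the law of $D$. Near $z=\pm\kappa^{-1/2}$, use the coordinate $\sigma=x+i\theta$ defined by
\[
 z=\pm\kappa^{-1/2}e^{\sigma},\qquad \lambda=1/z=\pm\sqrt\kappa\,e^{-\sigma}.
\]
Let $\nu$ be the measure $\mu$ in this coordinate. By Lemma~\ref{lem:zero}, $u=0$ for $x<0$, and $\nu$ is carried by $\{x\ge0\}$. Propositions~\ref{prop:trial} and~\ref{prop:tree}, with $\Lambda=|\sigma|^{-6}$, give \eqref{eq:sector} with $p=p_n$. So Lemma~\ref{lem:rigidity} applies.

Fix $\chi\in C_c^2(\bC)$ and put $\psi(\sigma)=\chi(\sigma/r)$. Since $\Delta\psi=O(r^{-2})$, the lemma and Green's formula give
\begin{align*}
 \int\psi\,d\nu&=\frac1{2\pi}\int_{x>0}\re p_n\,\Delta\psi\,dA+o(r^n)\\
 &=\frac1{2\pi}\int_\bR\bigl(\psi\,\re p_n'-\partial_x\psi\,\re p_n\bigr)(i\theta)\,d\theta+o(r^n).
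\end{align*}
Here $\re p_n'(i\theta)=4\gamma\theta^2$, $\re p_3(i\theta)=0$ and $\re p_4(i\theta)=-4\gamma\beta\theta^4$. With $n=3$ we obtain
\begin{equation}\label{eq:density}
 \int\chi(\sigma/r)\,d\nu=\frac{2\gamma}\pi r^3\int_\bR\theta^2\chi(i\theta)\,d\theta+o(r^3).
\end{equation}
If $\bE D^4<\infty$, take $n=4$ and replace $\chi$ by $x\chi$. This gives
\begin{equation}\label{eq:displacement}
 \int x\,\chi(\sigma/r)\,d\nu=\frac{2\gamma\beta}\pi r^5\int_\bR\theta^4\chi(i\theta)\,d\theta+o(r^5).
\end{equation}
The measures $\nu$ and $x\,\nu$ are positive, so we may approximate the indicator of a disc from above and below. For open and closed discs alike,
\begin{equation}\label{eq:discs}
 \nu(|\sigma|<r)=\Bigl(\frac{4\gamma}{3\pi}+o(1)\Bigr)r^3,\qquad
 \int_{|\sigma|<r}\Bigl(x+c\,\theta^2\Bigr)d\nu=\Bigl(\frac{4\gamma(\beta+c)}{5\pi}+o(1)\Bigr)r^5 .
\end{equation}
The second formula holds for each fixed $c\ge0$ and requires the fourth moment.

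The region $|\lambda\mp\sqrt\kappa|\le\eps\sqrt\kappa$ lies between two discs $|\sigma|<(1+O(\eps))\eps$. On it, $1-|\lambda|/\sqrt\kappa=x(1+O(\eps))$. So \eqref{eq:discs} gives \eqref{eq:count} and \eqref{eq:mean} for the limit measure.

Next let $c\in\{0,\frac12\}$, put $b=\beta+c+\eta$, and take $r^2=\eps/b$. Markov's inequality and \eqref{eq:discs} show that, for small $\eps$,
\begin{equation}\label{eq:markov}
 \nu\bigl(|\sigma|<r,\ x+c\,\theta^2<\eps\bigr)\ge\frac{4\gamma}\pi\left(\frac13-\frac{\beta+c}{5b}+o(1)\right)r^3>\frac{8\gamma}{15\pi}\left(\frac\eps b\right)^{3/2}.
\end{equation}
For $x\ge0$ we have $|e^{-\sigma}|\ge1-x$ and $\re e^{-\sigma}\ge1-x-\theta^2/2$. Taking $c=0$ and adding the contributions of the two signs gives \eqref{eq:modulus} for the limit measure. Taking $c=\frac12$ gives the lower bound in \eqref{eq:real}. For the upper bound, note that $|\lambda|\le\sqrt\kappa$ and $\pm\re\lambda\ge(1-\eps)\sqrt\kappa$ together imply $|\lambda\mp\sqrt\kappa|\le\sqrt{2\eps\kappa}$. Now apply Lemma~\ref{lem:zero} and \eqref{eq:discs}.

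Choose $\eps_0$ so that all these inequalities are strict, for every limiting potential, with open regions in the lower bounds and closed regions in the upper bounds. In the variable $z$, the regions are relatively compact in the unit disc. By vague convergence, the inequalities hold for $\mu_N$ for all large $N$ in the subsequence defining $u$. Every subsequence has a further subsequence with a limiting potential, so the theorem holds for deterministic sequences.

Finally, let $G_N$ be random. Suppose that one of the conclusions fails with probability at least $\pi_0>0$ along a subsequence. For a suitable constant $C$, the average in \eqref{eq:log} is at most $C$ with probability at least $1-\pi_0/2$. Also, the frequency of each of the countably many rooted balls converges in probability. We can therefore select realizations that form a deterministic admissible sequence for which the conclusion fails. This is a contradiction.
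\end{proof}

\section{The tree recursion at a complex parameter}\label{sec:tree}

This section proves Proposition~\ref{prop:tree}. Put $s=2\sigma$, so that $t=e^s/\kappa$. All estimates are uniform as $s\to0$ with $|\arg s|\le\phi$, and constants may depend on $\phi$ and the law of $D$. In this sector, $\re s$ is comparable to $|s|$.

\subsection{Cavity variables}

For a function $f$ of $\cT$, let $\cL f=\kappa^{-1}\sum_if_i$. Put
\[
 w_2=\frac{\bE[K(K-1)]}{\kappa(\kappa-1)}=\frac{m_3}{m\kappa(\kappa-1)}.
\]
For $f,h\in L^2$, independence of the subtrees gives
\begin{equation}\label{eq:L}
 \bE\cL f=\bE f,\qquad \bE[\cL f\,\cL h]=\kappa^{-1}\bE[fh]+(1-\kappa^{-1})\,w_2\,\bE f\,\bE h .
\end{equation}
The normalized generation sizes $W_\ell=\cL^\ell1$ form a martingale, which is bounded in $L^2$ by \eqref{eq:L}. Its limit satisfies $\cL W=W$, $\bE W=1$ and $\bE W^2=w_2$. By Doob's inequality, $W^*=\sup_\ell W_\ell$ is in $L^2$. If $\bE D^4<\infty$, then $\bE K^3<\infty$ and $\bE W_{\ell+1}^3=\kappa^{-2}\bE W_\ell^3+O(1)$, so $W^*\in L^3$.

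Write $f^\perp=f-(\bE f)W$. Then
\begin{equation}\label{eq:gap}
 \cL f=(\bE f)W+\cL f^\perp,\qquad \|\cL f^\perp\|_2=\kappa^{-1/2}\|f^\perp\|_2 .
\end{equation}
We fix $\vartheta=\kappa^{-1/4}$, which lies strictly between $\kappa^{-1/2}$ and $1$.

We construct the trial function by iterating the cavity recursion from a constant. Fix $c_0\in(0,1)$ so small that $|\zeta-1|\le2c_0$ implies $|\arg\zeta|<\frac12(\frac\pi2-\phi)$. For such $\zeta$, let
\begin{equation}\label{eq:iteration}
 Y_{[0]}=y:=\frac{\zeta s}{w_2},\qquad S_{[\ell+1]}=e^s\cL Y_{[\ell]},\qquad Y_{[\ell+1]}=\frac{S_{[\ell+1]}}{1+S_{[\ell+1]}} .
\end{equation}
We stop at depth $L=\lceil\log^2|s|\rceil$. This choice has $L|s|\to0$, while $e^{-cL}$ is smaller than every power of $|s|$ for each fixed $c>0$.

\begin{lemma}\label{lem:iterate}
There is $\phi'<\pi/2$ such that, on every tree and for $1\le\ell\le L+1$, both $S_{[\ell]}$ and $Y_{[\ell]}$ lie in the closed sector $|\arg|\le\phi'$, and
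\begin{equation}\label{eq:bounds}
 |1-Y_{[\ell]}|\le1,\qquad |S_{[\ell]}|\le C|s|W^*,\qquad |Y_{[\ell]}|\le\min(1,|S_{[\ell]}|).
\end{equation}
Moreover, for $\ell\in\{L,L+1\}$ and uniformly in $\zeta$,
\begin{equation}\label{eq:profile}
 \|Y_{[\ell]}-yW\|_2+\|S_{[\ell]}-yW\|_2=o(|s|).
\end{equation}
\end{lemma}

\begin{proof}
A sector $|\arg|\le\phi''<\pi/2$ is preserved by sums and by the map $S\mapsto S/(1+S)$. Multiplication by $e^s$ widens it by at most $|s|$. Since $L|s|\to0$, all the iterates stay in a fixed sector of this kind. There $|1+S|\ge\max(1,|S|)$. Induction gives $|S_{[\ell]}|\le|y|e^{\ell|s|}W_\ell$, and \eqref{eq:bounds} follows.

Write $Y_{[\ell+1]}=e^s\cL Y_{[\ell]}-R_{\ell+1}$, where $R_\ell=S_{[\ell]}Y_{[\ell]}$. By \eqref{eq:bounds}, $|R_\ell|\le C|s|W^*\min(1,|s|W^*)$. Hence $\|R_\ell\|_1=O(|s|^2)$, and $\|R_\ell\|_2=o(|s|)$ by dominated convergence. Taking means gives
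\[
 \bE Y_{[\ell]}=y+O(L|s|^2)=y+o(|s|).
\]
By \eqref{eq:gap}, $\|Y_{[\ell+1]}^\perp\|_2\le\vartheta\|Y_{[\ell]}^\perp\|_2+o(|s|)$. Since $\|Y_{[0]}^\perp\|_2=O(|s|)$ and $L\to\infty$, this proves \eqref{eq:profile} for $Y_{[\ell]}$. The claim for $S_{[\ell]}=Y_{[\ell]}+R_\ell$ follows.
\end{proof}

The linearized recursion has only one direction that is not contracted. We remove it by tuning $\zeta$.

\begin{lemma}\label{lem:tune}
One can choose $\zeta=1+o(1)$ so that $\bE Y_{[L+1]}=\bE Y_{[L]}$. For this choice,
\[
 \|Y_{[L+1]}-Y_{[L]}\|_2\le2\kappa^{-L/8}.
\]
\end{lemma}

\begin{proof}
Put $U_\ell=Y_{[\ell+1]}-Y_{[\ell]}$. The mean $\bE U_L$ is holomorphic in $\zeta$, being an average of uniformly bounded holomorphic functions. By \eqref{eq:profile},
\[
 \bE U_L=(e^s-1)\bE Y_{[L]}-\bE\bigl[S_{[L+1]}Y_{[L+1]}\bigr]=\frac{s^2}{w_2}\bigl(\zeta(1-\zeta)+o(1)\bigr).
\]
Rouch\'e's theorem gives a zero in $|\zeta-1|<c_0$, and this zero tends to $1$.

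For $0\le\ell<L$, the recursion gives $U_{\ell+1}=e^s(1-Y_{[\ell+1]})(1-Y_{[\ell+2]})\cL U_\ell$. The factor multiplying $\cL U_\ell$ has modulus at most $|e^s|$, and it differs from $1$ by $O(|s|)$ in $L^2$. By \eqref{eq:L},
\[
 \|U_{\ell+1}\|_2\le\vartheta\|U_\ell\|_2+C|\bE U_\ell|,\qquad
 |\bE U_{\ell+1}-\bE U_\ell|\le C|s|\,\|U_\ell\|_2 .
\]
Let $\vartheta_1=\kappa^{-1/8}$ and $A=\max_{0\le\ell\le L}\vartheta_1^{-\ell}\|U_\ell\|_2$. Summing the second inequality backwards from $\bE U_L=0$ gives $|\bE U_\ell|\le C|s|A\vartheta_1^\ell$. The first inequality then gives
\[
 \|U_{\ell+1}\|_2\le(\vartheta+C|s|)A\vartheta_1^\ell .
\]
For small $s$ we have $\vartheta+C|s|<\vartheta_1$, so the maximum defining $A$ is attained at $\ell=0$. Thus $A=\|U_0\|_2\le2$.
\end{proof}

From now on we use this $\zeta$ and set $Y=Y_{[L]}$. By Lemma~\ref{lem:iterate}, $Y$ is a trial function, with $S=S_{[L+1]}$ and $Y^+=Y_{[L+1]}$. By Lemma~\ref{lem:tune}, $\delta(Y)$ is smaller than every power of $|s|$. We also have
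\begin{equation}\label{eq:leading}
 \|Y-sW/w_2\|_2+\|S-sW/w_2\|_2=o(|s|).
\end{equation}

\subsection{Decay of the weighted walks}

Without the weights $g$, the quantities $q_p$ would grow like $e^{p\re s}$. The weights reverse the sign of this rate.

\begin{lemma}\label{lem:decay}
For small $s$ and all $p\ge0$, we have $q_p\le2(1-\frac12\re s)^p$. In particular, $\Xi(Y)=O(|s|^{-1})$.
\end{lemma}

\begin{proof}
Let $h=1-|g|^2=2\re Y-|Y|^2$, which takes values in $[0,1]$. By \eqref{eq:bounds}, \eqref{eq:leading} and dominated convergence,
\[
 \|h\|_2=O(|s|),\qquad \bE[hW]=2\re s+o(|s|),\qquad \|hW\|_2=o(1).
\]
Put $\rho_p=\|(f^{(p)})^\perp\|_2$. By \eqref{eq:gap},
\[
 f^{(p+1)}=e^{\re s}(1-h)\bigl(q_pW+\cL(f^{(p)})^\perp\bigr).
\]
Taking the mean gives, uniformly in $p$,
\[
 q_{p+1}=\bigl(1-\re s+o(|s|)\bigr)q_p+O(|s|)\rho_p .
\]
Next,
\[
 (f^{(p+1)})^\perp=e^{\re s}(1-h)\cL(f^{(p)})^\perp-e^{\re s}q_p\,hW+\bigl(e^{\re s}q_p-q_{p+1}\bigr)W .
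\]
Since $0\le1-h\le1$, this gives $\rho_{p+1}\le\vartheta\rho_p+o(1)q_p$.

Let $V_p=q_p+C_1|s|\rho_p$, where $C_1$ is a large constant. The two estimates combine to give
\[
 V_{p+1}\le\bigl(1-\re s+o(|s|)\bigr)q_p+\frac{1+\vartheta}2C_1|s|\rho_p\le\bigl(1-\tfrac12\re s\bigr)V_p .
\]
As $V_0\le2$, the lemma follows.
\end{proof}

\subsection{The interpolation}\label{sec:interpolation}

The two terms of $\Psi(Y)$ each have order $|s|$ and almost cancel. As in \cite{McKenzie}, we exhibit the cancellation by differentiating along $\tau Y$, for $0\le\tau\le1$.

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Only the estimate for $\Psi(Y)$ remains. Put $a_0=1/(\kappa-1)$, so that $a=a_0+O(|s|)$.

Since $\arg a=O(|s|)$, Lemma~\ref{lem:iterate} shows that $1+a\tau\sum_iY_i$ has real part at least $1$. The expression in the edge term of $\Psi(\tau Y)$ equals $(1-t(1-\tau Y)(1-\tau Y'))/(1-t)$, which is bounded away from zero. We may therefore differentiate under the expectations.

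Let $(Y',S')$ be a copy of $(Y,S)$ independent of $Y$. Use \eqref{eq:sizebias} in the vertex term, together with $a/t=1+a$, and use symmetry in the edge term. This gives
\[
 \frac d{d\tau}\Psi(\tau Y)=\re\left(ma\,\bE\left[\frac{Y}{1+a\tau Y+(1+a)\tau S'}
 -\frac{Y(1-\tau Y')}{1+a(\tau Y+\tau Y'-\tau^2YY')}\right]\right).
\]
The second fraction is uniformly Lipschitz in $Y'$ on the disc $|1-Y'|\le1$. So we may replace $Y'$ by $S'/(1+S')$, at a cost of $O(\delta(Y))$. The bracket then becomes $Y/A_1-Y/A_2$, where
\[
 A_0=1+(1-\tau)S',\qquad A_1=1+a\tau Y+(1+a)\tau S',\qquad A_2=1+a\tau Y+(1+a)\frac{\tau S'}{A_0}.
\]
We have $A_1-A_2=(1+a)\tau(1-\tau)S'^2/A_0$. Integrating from $\Psi(0)=0$, we find
\begin{equation}\label{eq:interpolation}
 \Psi(Y)=-\re\left(ma(1+a)\int_0^1\tau(1-\tau)\,\bE\frac{YS'^2}{A_0A_1A_2}\,d\tau\right)+O(\delta(Y)).
\end{equation}

By Lemma~\ref{lem:iterate}, each $A_j$ has real part at least $1$, and $|A_j-1|\le C(|Y|+|S'|)$. Hence \eqref{eq:bounds}, \eqref{eq:leading} and dominated convergence show that, uniformly in $\tau$, the expectation in \eqref{eq:interpolation} equals
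\[
 \bE Y\,\bE S^2+o(|s|^3)=\frac{s^3}{w_2^2}+o(|s|^3).
\]
Moreover,
\begin{equation}\label{eq:gamma}
 \frac{ma_0(1+a_0)}{w_2^2}=\frac{m\kappa}{(\kappa-1)^2}\cdot\frac{m^2\kappa^2(\kappa-1)^2}{m_3^2}=\gamma .
\end{equation}
Therefore $\Psi(Y)=-\frac\gamma6\re s^3+o(|s|^3)$. As $s=2\sigma$, this is the case $n=3$. The case $n=4$ needs one more term of the same expansion, and is the content of Lemma~\ref{lem:second} below.
\end{proof}

\appendix
\section{Deferred computation}\label{sec:deferred}

Assume that $\bE D^4<\infty$, and put $\omega=\bE[W^3]/w_2^2$. Cubing the identity $W=\cL W$ and taking expectations gives $(\kappa^3-\kappa)\bE W^3=(3w_2m_3+m_4)/m$. Hence
\begin{equation}\label{eq:beta}
 \omega=\frac3{\kappa+1}+\frac{\kappa-1}{\kappa+1}\cdot\frac{m_2m_4}{m_3^2},\qquad\text{that is,}\qquad \beta=(1+2a_0)(\omega-1).
\end{equation}
By Cauchy--Schwarz, $w_2^2\le\bE W\,\bE W^3$, so $\beta\ge0$. Equality forces $W$ to take only one nonzero value. The number of children with $W_i\ne0$ is then either $0$ or $\kappa$, and so is never $1$. This is possible only if $\bP(W=0)=0$, and then $K=\kappa$ almost surely.

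\begin{lemma}\label{lem:second}
The trial function of Section~\ref{sec:tree} satisfies
\[
 \Psi(Y)=-\re\left(\frac\gamma6s^3+\frac{\gamma\beta}4s^4\right)+o(|s|^4)=\re p_4(\sigma)+o(|\sigma|^4).
\]
\end{lemma}

\begin{proof}
Write $M_j=\bE S^j$ and $\bE Y=(1+h)s/w_2$, so that $h=o(1)$. Since $W^*\in L^3$, \eqref{eq:bounds} and \eqref{eq:leading} give
\[
 M_3=\frac{\omega s^3}{w_2}+o(|s|^3),\qquad \bE\bigl[|S|^3\min(1,|S|)\bigr]=o(|s|^3).
\]
Expand $Y^+=S/(1+S)$ and its square in powers of $S$. Using $\bE S=e^s\bE Y$ and Lemma~\ref{lem:tune}, we obtain
\[
 (e^s-1)\bE Y=M_2-M_3+o(|s|^3),\qquad \bE Y^2=M_2-2M_3+o(|s|^3).
\]
By \eqref{eq:L}, we also have $e^{-2s}M_2=\kappa^{-1}\bE Y^2+(1-\kappa^{-1})w_2(\bE Y)^2$. These relations give two expressions for $M_2$:
\begin{align*}
 \frac{w_2M_2}{s^2}&=1+h+\left(\tfrac12+\omega\right)s+o(|s|),\\
 \frac{w_2M_2}{s^2}&=(1+h)^2+(2+2a_0-2a_0\omega)s+o(|s|).
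\end{align*}
Subtracting and using \eqref{eq:beta}, we get $h(1+h)=(\beta-\frac12)s+o(|s|)$. Therefore
\begin{equation}\label{eq:moments}
 \bE Y=\frac s{w_2}\bigl(1+(\beta-\tfrac12)s+o(|s|)\bigr),\qquad
 M_2=\frac{s^2}{w_2}\bigl(1+(\beta+\omega)s+o(|s|)\bigr).
\end{equation}

Return to \eqref{eq:interpolation}, and put $X=|Y|+|S'|$. Since each $|A_j|\ge1$,
\[
 \frac1{A_0A_1A_2}=1-(1-\tau)S'-2a\tau Y-2(1+a)\tau S'+O\bigl(X\min(1,X)\bigr).
\]
After multiplication by $YS'^2$, the error has expectation $o(|s|^4)$. This follows from dominated convergence, because $Y$ and $S'$ are independent and $W^*\in L^3$. Now $\int_0^1\tau(1-\tau)\,d\tau=\frac16$, while $\tau^2(1-\tau)$ and $\tau(1-\tau)^2$ both integrate to $\frac1{12}$. So the integral in \eqref{eq:interpolation} equals
\[
 \frac16\Bigl(M_2\,\bE Y-\bigl(\tfrac32+a\bigr)M_3\,\bE Y-aM_2\,\bE Y^2\Bigr)+o(|s|^4).
\]
By \eqref{eq:moments}, this is
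\[
 \frac{s^3}{6w_2^2}\Bigl(1+\bigl(2\beta-(\tfrac12+a_0)(\omega+1)\bigr)s+o(|s|)\Bigr).
\]
Finally, $a(1+a)=t/(1-t)^2=a_0(1+a_0)\bigl(1+(1+2a_0)s+O(|s|^2)\bigr)$. In the product of the last two expressions, the relative coefficient of $s$ is
\[
 2\beta-(\tfrac12+a_0)(\omega-1)=\tfrac32\beta .
\]
Together with \eqref{eq:gamma}, this proves the lemma.
\end{proof}

\end{document}
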